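\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\CP}{C_{\mathrm{PI}}}
\newcommand{\CG}{C_{\mathrm{GI}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the Poincar\'e and logarithmic Sobolev\\
  bounds for two-component mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chafa\"\i\ and Malrieu bounded the Poincar\'e and logarithmic Sobolev
  constants of a mixture of two laws on the line. Their proof quotes the sharp
  logarithmic Sobolev inequality for a biased coin. We give a short
  self-contained proof of their theorem, with the same constants. The
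  inequality for the coin is obtained from the sign of one derivative. It is
  then used to compare entropy directly with the variance of the whole
  mixture, so that the logarithmic Sobolev bound follows from the Poincar\'e
  bound. This comparison holds in every dimension. The same computation, with
  $\tanh$ in place of $\sinh$, gives their Laplace bounds for Lipschitz
  functions.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords.} Mixtures; Poincar\'e inequality; logarithmic
Sobolev inequality; two-point space; binary entropy; concentration of measure.

\medskip
\noindent\textbf{AMS-MSC.} 60E15; 46E35; 94A17.

\tableofcontents
}

\section{Introduction}

Let $\mu_0$ and $\mu_1$ be two laws on $\R^d$, let $p\in(0,1)$, and set
$q=1-p$. To sample from the \emph{mixture}
\[
\mu_p=p\mu_1+q\mu_0,
\]
one tosses a biased coin and then samples from the selected component. A
functional inequality for $\mu_p$ must therefore account for the fluctuations
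of the coin as well as for those of the components.

For a law $\mu$, write $\Var_\mu(f)=\E_\mu(f^2)-(\E_\mu f)^2$ and
$\Ent_\mu(h)=\E_\mu(h\log h)-\E_\mu h\log\E_\mu h$, with $0\log0=0$. The
\emph{Poincar\'e constant} $\CP(\mu)$ and the (Gross) \emph{logarithmic
  Sobolev constant} $\CG(\mu)$ are the best constants, possibly infinite, in
\[
\Var_\mu(f)\leq\CP(\mu)\,\E_\mu(|\nabla f|^2)
\quad\text{and}\quad
\Ent_\mu(f^2)\leq\CG(\mu)\,\E_\mu(|\nabla f|^2),
\]
where $f$ is smooth and $\E_\mu(|\nabla f|^2)<\infty$. By truncation and
Fatou's lemma, it is enough to consider bounded $f$. We set throughout
\[
P=\max(\CP(\mu_0),\CP(\mu_1)),\qquad
G=\max(\CG(\mu_0),\CG(\mu_1)),\qquad
L_p=\frac{\log q-\log p}{q-p},
\]
with $L_{1/2}=2$.

\textbf{Earlier work on mixtures.} In dimension one, Chafa\"\i\ and Malrieu
\cite[Theorem 4.4]{CM} proved that
\[
\CP(\mu_p)\leq P+pqI(p)
\quad\text{and}\quad
\CG(\mu_p)\leq G+L_p\bigl(P+pqI(p)\bigr),
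\]
where $I(p)$ is the explicit integral \eqref{eq:I} below. This is the theorem
that we prove again. Schlichting \cite{Sch} obtained multivariate analogues
under a $\chi^2$ assumption, with the same treatment of the entropy. Chen,
Chewi and Niles-Weed \cite{CCN} handled general mixing laws by tightening a
defective inequality, which gives bounds of a different form.

\textbf{Earlier work on the coin.} Both \cite{CM} and \cite{Sch} quote the
sharp inequality
\begin{equation}\label{eq:coin}
  \Ent_\nu(g^2)\leq L_p\Var_\nu(g),\qquad \nu=p\delta_1+q\delta_0,
\end{equation}
of Diaconis and Saloff-Coste \cite[Theorem A.2]{DSC} and Higuchi and Yoshida
\cite{HY}. This is where the difficulty lies, and it cannot be avoided,
because the theorem implies \eqref{eq:coin} (Remark \ref{rm:converse}).
Bobkov's proof of \eqref{eq:coin}, given in \cite{SC}, dualizes the entropy
and solves a constrained optimization problem. The argument closest to ours is
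sketched by Lata\l a and Oleszkiewicz \cite[Remark 2]{LO}. They prove a family
of Beckner type inequalities, of which \eqref{eq:coin} is a limit, by
symmetrizing and taking a tangent to a convex function. The convexity comes
from power series, and a final computation is left to the reader.

\textbf{What is simpler here.} There are two simplifications. First, we
symmetrize the entropy itself. The constant $L_p$ is exactly the one for which
the asymmetric terms in \eqref{eq:coin} cancel, and what remains is the
monotonicity of $y/\sinh y$. No duality, auxiliary family, limit or second
derivative is needed. The underlying fact, that the binary entropy of $r$ is a
convex function of $\sqrt{r(1-r)}$, is familiar in quantum information theory;
see Wootters \cite{Woo}. Second, we bound the entropy of the coin by the
variance of the \emph{mixture}, which gives
\[
\CG(\mu_p)\leq G+L_p\,\CP(\mu_p).
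\]
In \cite{CM,Sch} that entropy is split into two variances and a difference of
means, and these three terms are then estimated again. This step disappears.
The proof of the Poincar\'e bound in \cite{CM} is already short, and we
reproduce it.

\textbf{Outline of the article.} Section \ref{se:coin} proves
\eqref{eq:coin}, and Section \ref{se:main} deduces the theorem. Section
\ref{se:laplace}, which is not needed for that proof, recovers the Laplace
bounds of \cite{CM}. None of the results quoted above is used in the proofs.

\section{Entropy of a biased coin}
\label{se:coin}

For $r\in[0,1]$, consider the relative entropy and the binary entropy
\[
K(r)=r\log\frac rp+(1-r)\log\frac{1-r}{q}
\quad\text{and}\quad
H(r)=-r\log r-(1-r)\log(1-r).
\]
Since $\log(q/p)=L_p(q-p)$, they are related by
\begin{equation}\label{eq:KH}
  K(r)=-H(r)+L_p(q-p)\,r-\log q.
\end{equation}
The next lemma is \eqref{eq:coin} for $g(1)=\sqrt{r/p}$ and
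$g(0)=\sqrt{(1-r)/q}$.

\begin{lem}[Upper bound on the relative entropy]\label{le:upper}
  For every $r\in[0,1]$,
  \[
  K(r)\leq L_p\Bigl(1-\bigl(\sqrt{pr}+\sqrt{q(1-r)}\bigr)^2\Bigr).
  \]
\end{lem}

\begin{proof}[Proof of Lemma \ref{le:upper}]
  Replacing $(p,r)$ by $(q,1-r)$ changes nothing, so assume $p\leq1/2$. Let
  $D(r)$ be the right side minus the left side. Then $D$ is continuous and
  $D(p)=0$. The right side equals
  $L_p\bigl(p+(q-p)r-2\sqrt{pq}\sqrt{r(1-r)}\bigr)$, so by \eqref{eq:KH} the
  terms linear in $r$ cancel:
  \[
  D(r)=H(r)-2L_p\sqrt{pq}\,\sqrt{r(1-r)}+\text{constant}.
  \]
  Hence $D(r)=D(1-r)$, and it suffices to consider $0<r<1/2$. Write
  \begin{equation}\label{eq:ay}
    \frac qp=e^{2a}\quad\text{and}\quad\frac{1-r}{r}=e^{2y}.
  \end{equation}
  Then $H'(r)=2y$ and $(1-2r)/\sqrt{r(1-r)}=2\sinh y$, while
  $L_p\sqrt{pq}=a/\sinh a$ (read $1$ if $a=0$). Thus
  \[
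  D'(r)=2\sinh y\left(\frac{y}{\sinh y}-\frac{a}{\sinh a}\right).
  \]
  Now $y/\sinh y$ decreases in $y>0$, and $y$ decreases in $r$. So $D'(r)$ has
  the sign of $r-p$, and $D(r)\geq D(p)=0$.
\end{proof}

\section{Sobolev type inequalities for a mixture of two laws}
\label{se:main}

When $\mu_0$ and $\mu_1$ are laws on $\R$ with densities $\rho_0,\rho_1$ and
distribution functions $F_0,F_1$, define
\begin{equation}\label{eq:I}
  I(p)=\int_\R\frac{(F_1(x)-F_0(x))^2}{p\rho_1(x)+q\rho_0(x)}\,dx\in[0,\infty],
\end{equation}
with $0/0=0$ and $c/0=\infty$ for $c>0$. The integrand vanishes outside the
convex hull of the two supports, which is the domain of integration in
\cite{CM}. Part (ii) below is the whole of \cite[Theorem 4.4]{CM}.

\begin{thm}[Constants of a two-component mixture]\label{th:main}
  \leavevmode
  \begin{enumerate}
  \item[(i)] For any laws $\mu_0,\mu_1$ on $\R^d$ and any $p\in(0,1)$,
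    \begin{equation}\label{eq:compare}
      \CG(\mu_p)\leq G+L_p\,\CP(\mu_p).
    \end{equation}
  \item[(ii)] For absolutely continuous laws $\mu_0,\mu_1$ on $\R$ and any
    $p\in(0,1)$,
    \begin{align}
      \CP(\mu_p)&\leq P+pqI(p),\label{eq:PI}\\
      \CG(\mu_p)&\leq G+L_p\bigl(P+pqI(p)\bigr).\label{eq:GI}
    \end{align}
    The limits $I(0^+)$ and $I(1^-)$ exist in $[0,\infty]$, their maximum is
    $\sup_{(0,1)}I$, and
    \[
    \sup_{0<p<1}\CP(\mu_p)\leq P+\tfrac14\max(I(0^+),I(1^-)).
    \]
    If $I(0^+)<\infty$ then $\limsup_{p\to0^+}\CP(\mu_p)\leq P$, and likewise
    at $1^-$.
  \end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:main}]
  In each inequality we may assume that the right side is finite. Let $f$ be
  smooth and bounded, with $\E_{\mu_p}(|\nabla f|^2)<\infty$.

  (i) Normalize $f$ so that $\E_{\mu_p}(f^2)=1$, and set $r=p\,\E_{\mu_1}(f^2)$.
  Then $1-r=q\,\E_{\mu_0}(f^2)$, and the definition of entropy gives
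  \begin{equation}\label{eq:split}
    \Ent_{\mu_p}(f^2)=p\,\Ent_{\mu_1}(f^2)+q\,\Ent_{\mu_0}(f^2)+K(r).
  \end{equation}
  The first two terms add up to at most $G\,\E_{\mu_p}(|\nabla f|^2)$. The
  Cauchy--Schwarz inequality in each component gives
  $|\E_{\mu_p}f|\leq\sqrt{pr}+\sqrt{q(1-r)}$. Hence, by Lemma \ref{le:upper},
  \[
  K(r)\leq L_p\bigl(1-(\E_{\mu_p}f)^2\bigr)=L_p\Var_{\mu_p}(f)
  \leq L_p\,\CP(\mu_p)\,\E_{\mu_p}(|\nabla f|^2).
  \]
  This proves \eqref{eq:compare}.

  (ii) As in \cite{CM}, start from the identity
  \[
  \Var_{\mu_p}(f)=p\,\Var_{\mu_1}(f)+q\,\Var_{\mu_0}(f)
  +pq\,(\E_{\mu_1}f-\E_{\mu_0}f)^2.
  \]
  The first two terms add up to at most $P\,\E_{\mu_p}(f'^2)$. For the third,
  integrate by parts. There is no boundary term, since $f$ is bounded and
  $F_0-F_1$ vanishes at $\pm\infty$. The Cauchy--Schwarz inequality then gives
  \[
  (\E_{\mu_1}f-\E_{\mu_0}f)^2=\Bigl(\int_\R f'\,(F_0-F_1)\,dx\Bigr)^2
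  \leq I(p)\,\E_{\mu_p}(f'^2).
  \]
  This proves \eqref{eq:PI}, and \eqref{eq:GI} follows from
  \eqref{eq:compare}.

  Finally, the integrand in \eqref{eq:I} is convex in $p$, and its values for
  two choices of $p$ are comparable uniformly in $x$. So $I$ is either
  identically infinite or finite and convex. In both cases its limits at the
  endpoints exist and the larger one is $\sup I$. The remaining claims follow
  from \eqref{eq:PI}, because $pq\leq1/4$ and $pq\to0$ at the endpoints.
\end{proof}

\begin{rem}[The theorem contains the inequality for the coin]\label{rm:converse}
  Fix $p$ and $g:\{0,1\}\to\R$, and put $\delta=g(1)-g(0)$. Take
  $\mu_0=\mathcal N(-m,1)$ and $\mu_1=\mathcal N(m,1)$. Then $P=1$ and $G=2$,
  while $I(p)$ is finite and tends to infinity with $m$. Define a smooth
  Lipschitz function $f$ by
  \[
  f'=\frac{\delta}{I(p)}\,\frac{F_0-F_1}{p\rho_1+q\rho_0}
  \quad\text{and}\quad \E_{\mu_0}f=g(0).
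  \]
  Then $\E_{\mu_1}f=g(1)$ and $\E_{\mu_p}(f'^2)=\delta^2/I(p)$. As
  $m\to\infty$, the Poincar\'e inequality for $\mu_i$ therefore gives
  $\E_{\mu_i}(f^2)\to g(i)^2$. By \eqref{eq:split} and homogeneity,
  $\Ent_{\mu_p}(f^2)\geq\Ent_\nu(i\mapsto\E_{\mu_i}(f^2))$. Thus \eqref{eq:GI}
  yields in the limit $\Ent_\nu(g^2)\leq L_p\,pq\,\delta^2$, which is
  \eqref{eq:coin}. Since \eqref{eq:coin} is sharp, $L_p$ cannot be lowered in
  \eqref{eq:GI} or in \eqref{eq:compare}.
\end{rem}

\section{Laplace bounds by the same computation}
\label{se:laplace}

In this section all laws are on $\R^d$ and have a finite first moment. Put
\[
\alpha_\mu(\lambda)=\log\sup_{\|f\|_{\mathrm{Lip}}\leq1}
\E_\mu\bigl(e^{\lambda(f-\E_\mu f)}\bigr)
\quad\text{and}\quad
W_1(\mu,\mu')=\sup_{\|f\|_{\mathrm{Lip}}\leq1}(\E_\mu f-\E_{\mu'}f).
\]
The following is \cite[Theorem 3.1]{CM}, apart from the trivial cases
$p\in\{0,1\}$.

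\begin{thm}[Laplace bound for two components]\label{th:laplace}
  Let $W=W_1(\mu_0,\mu_1)$, $M=\max(p,q)$, $c_p=1/(4L_p)$ and $x_p=M/(2c_p)$.
  For every $\lambda>0$,
  \[
  \alpha_{\mu_p}(\lambda)\leq\max(\alpha_{\mu_0},\alpha_{\mu_1})(\lambda)+
  \begin{cases}
    c_p\lambda^2W^2&\text{if }\lambda W\leq x_p,\\
    M(\lambda W-x_p/2)&\text{otherwise.}
  \end{cases}
  \]
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:laplace}]
  Let $f$ be $1$-Lipschitz and $x=\lambda(\E_{\mu_1}f-\E_{\mu_0}f)$, so that
  $|x|\leq\lambda W$. Centering $f$ in each component gives
  \[
  \log\E_{\mu_p}\bigl(e^{\lambda(f-\E_{\mu_p}f)}\bigr)
  \leq\max(\alpha_{\mu_0},\alpha_{\mu_1})(\lambda)+\log(pe^{qx}+qe^{-px}).
  \]
  For $r=pe^x/(pe^x+q)$ we have $K(r)=rx-\log(pe^x+q)$ and $|r-p|\leq M$.
  Lemma \ref{le:lower} below then gives
  \begin{equation}\label{eq:dual}
    \log(pe^{qx}+qe^{-px})=x(r-p)-K(r)
    \leq\max_{0\leq u\leq M}\bigl(\lambda Wu-L_pu^2\bigr).
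  \end{equation}
  The maximum is attained at $u=\min(2c_p\lambda W,M)$, which gives the two
  cases.
\end{proof}

The lemma just used is due to Ordentlich and Weinberger \cite{OW}; see
\cite{GMS} for another short proof. It is dual to the inequality of Kearns and
Saul \cite{KS,BK}, which is also \cite[Lemma 3.3]{CM}. Passing from one to the
other as in \eqref{eq:dual} is a known argument; see \cite{RS}.

\begin{lem}[Lower bound on the relative entropy]\label{le:lower}
  For every $r\in[0,1]$, $K(r)\geq L_p(r-p)^2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{le:lower}]
  By \eqref{eq:KH}, the difference
  $\Delta(r)=K(r)-L_p(r-p)^2$ equals $L_p\,r(1-r)-H(r)$ plus a constant. As
  before, we may assume $p\leq1/2$ and $0<r<1/2$. In the variables
  \eqref{eq:ay} we have $1-2r=\tanh y$ and $L_p=2a/\tanh a$ (read $2$ if
  $a=0$), so
  \[
  \Delta'(r)=2\tanh y\left(\frac{a}{\tanh a}-\frac{y}{\tanh y}\right).
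  \]
  Since $y/\tanh y$ increases in $y>0$, this has the sign of $r-p$. Hence
  $\Delta(r)\geq\Delta(p)=0$.
\end{proof}

\begin{rem}[Arbitrary mixing laws]
  Let $\mu=\int\mu_\theta\,\pi(d\theta)$, and suppose that
  $\overline W=\sup_{\theta,\theta'}W_1(\mu_\theta,\mu_{\theta'})$ is finite.
  For a $1$-Lipschitz $f$, the variable $X(\theta)=\E_{\mu_\theta}f$ lies in an
  interval of length $\overline W$. By convexity of the exponential, as in
  Hoeffding \cite{Hoe}, $\E_\pi(e^{\lambda(X-\E_\pi X)})\leq pe^{qx}+qe^{-px}$
  with $x=\lambda\overline W$ and some $p\in[0,1]$. The right side is $1$ if
  $p\in\{0,1\}$. Otherwise \eqref{eq:dual} applies, with $M\leq1$ and
  $L_p\geq2$. Centering in each component, we recover \cite[Theorem 2.1]{CM}:
  for $\lambda>0$,
  \[
  \alpha_\mu(\lambda)\leq\sup_\theta\alpha_{\mu_\theta}(\lambda)
  +\min\bigl(\lambda\overline W,\ \lambda^2\overline W^2/8\bigr).
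  \]
\end{rem}

\addcontentsline{toc}{section}{\refname}
\end{document}
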